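\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\Td}{Td}
\DeclareMathOperator{\rank}{rank}
\newcommand{\proof}{\noindent{\em Proof\/}. }
\newcommand{\qed}{\hfill$\square$\medskip}

\title{\bf A Short Proof of the Index Formula\\ in Even Subspaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Savin--Sternin index formula for elliptic operators in even subspaces on
an odd-dimensional manifold is deduced from the Atiyah--Singer theorem and one
identity for $2\times2$ block matrices. Neither the $K$-theory of the
projective cotangent bundle nor the spectral flow is used, either in the
formula or in the construction of the dimension functional that occurs in it.
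\end{abstract}

\noindent{\bf 2020 AMS classification}: Primary 58J20, Secondary 58J40, 19K56

\tableofcontents

\section*{Introduction}
\addcontentsline{toc}{section}{Introduction}

The index of an elliptic operator $D:\im P_1\to\im P_2$ between the ranges of
two pseudodifferential projections is not a function of principal symbols,
since it reacts to finite rank changes of $P_1$ and $P_2$. Savin and Sternin
\cite{Even} isolated this dependence in the case where the manifold $M$ has odd
dimension and the symbols of the projections are invariant under the antipodal
map $\alpha:\xi\mapsto-\xi$. Such {\em even\/} projections have a homotopy
invariant ``dimension'' $d$, and the main result of that paper
\cite[Theorem~2]{Even} is the formula
\[
\ind D=\ind_t(D,P_1,P_2)+d(P_1)-d(P_2),
\]
in which $\ind_t$ is a characteristic number of the symbol. We give a shorter
proof of this formula.

The original proof rests on a classification of even projections up to stable
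homotopy. It uses the homotopy theory of projections with a given symbol, the
cohomological formula for the spectral flow, and Gilkey's theorem \cite{Gil}
that $K(P^*M)/K(M)$ is a torsion group, where $P^*M=S^*M/\alpha$. The
classification reduces a multiple of $D$ to an operator in full spaces of
sections, and for such operators two integrals of characteristic forms are
compared.

We do not classify the projections or deform them to standard ones. If the
symbol $s$ of $D$ is itself even, then $\ind D=d(P_1)-d(P_2)$ almost by the
definition of $d$. For general $s$, an explicit matrix conjugates a multiple of
$s\oplus\alpha^*s$ to an even symbol. So the {\em sum\/} of the indices of $s$
and $\alpha^*s$ is $2d(P_1)-2d(P_2)$. Their {\em difference\/} is the index of
an ordinary elliptic operator, and it equals $2\ind_t$ by the Atiyah--Singer
theorem. That theorem, which the formula contains as the case of identity
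projections, is the only deep result we use.

The closest earlier argument is that of Savin and Sternin for {\em odd\/}
subspaces \cite[Sec.~3]{Odd}. There $s\oplus\alpha^*s$ is automatically an even
symbol on the ambient bundle, and the index formula follows from the invariance
of $d$ under even operators. The Clifford symbol used below appears in
\cite[Lemma~2]{Odd}, where it supplies examples of odd bundles. In the even
case, the sum $s\oplus\alpha^*s$ occurs in \cite[Sec.~4]{SSS}, in an expression
for the fractional part of $d$ that is derived from the index formula. The idea
of obtaining $d$ from an embedding of $\mathbb Z$ in a Grothendieck group comes
from \cite{Even}; see also \cite{Def}. Our contribution is the conjugation
(\ref{tau}), which makes a direct argument possible for even subspaces.

Section~\ref{s1} fixes the notation and constructs the dimension functionals.
The index formula is stated and proved in Section~\ref{s2}, and
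Section~\ref{s3} illustrates it. The boundary value problems and
$\eta$-invariants studied in the later sections of \cite{Even} are not
considered here.

\section{Even projections and their dimension}\label{s1}

Let $M$ be a closed manifold of odd dimension $n$, and let $\pi:S=S^*M\to M$ be
its cosphere bundle. Operators are classical pseudodifferential operators on
smooth sections, and projections have order zero. A projection $P$ in
$C^\infty(M,E)$ determines the bundle $L=\im\sigma(P)\subset\pi^*E$ over $S$. A
symbol $s$ is {\em even\/} if $\alpha^*s=s$, and a projection is even if its
principal symbol is. For even projections $L_\xi=L_{-\xi}$. Thus, if
$s:L_1\to L_2$ is a homomorphism, then so is $(\alpha^*s)(\xi)=s(-\xi)$.

An operator $D:\im P_1\to\im P_2$ is {\em elliptic\/} if its symbol
$s:L_1\to L_2$ is an isomorphism. Every isomorphism $s$ arises in this way, from
an operator of the form $P_2AP_1$. We use the usual consequences of the
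parametrix construction \cite{BS,ScSS}. An elliptic operator is Fredholm, with
the same index in smooth sections and in Sobolev spaces. The index ignores lower
order terms and is additive under compositions and direct sums. The inverse of a
bijective elliptic operator is pseudodifferential.

The order of $D$ does not affect the index either. Indeed, the index of an
operator in $\im P_1$ of order $m$ with symbol $1$ on $S$ is an additive function
$\mathbb R\to\mathbb Z$ of $m$, hence zero. We may therefore write
$\ind D=\ind(s;P_1,P_2)$ and work with operators of order zero.

We need the Atiyah--Singer theorem in the following form. Put
$Z=S\times(\mathbb R/2\mathbb Z)$, and let $\Td$ denote the pullback of
$\Td(T^*M\otimes\mathbb C)$ to any space over $M$. For an automorphism $a$ of a
bundle $L$ over $S$, let $L_a$ be the bundle over $Z$ obtained from
$L\times[0,2]$ by identifying $(v,2)$ with $(av,0)$. Then an elliptic operator
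$A$ in $C^\infty(M,E)$ has index\footnote{The usual statement \cite{AS,ABP}
integrates over the cylinder $S\times[0,2]$ closed up by two copies of the ball
bundle, with $\pi^*E$ clutched by $\sigma(A)$ inside the cylinder. On that
manifold and on $Z$, the integral for the symbol $1$ is zero. Subtracting it
leaves the same class, supported in the cylinder, in both cases. We give the
cylinder the orientation that it has in the usual statement.}
\[
\ind A=\bigl\langle\ch (\pi^*E)_{\sigma(A)}\,\Td,[Z]\bigr\rangle .
\]
Apply this to $A=PBP+1-P$, where $B$ has symbol $a$ on $L=\im\sigma(P)$. The
summand $\ker\sigma(P)$ gives a bundle pulled back from $S$, which contributes
nothing. Hence
\begin{equation}\label{as}
\ind(a;P,P)=\bigl\langle\ch L_a\,\Td,[Z]\bigr\rangle .
\end{equation}
Since $n$ is odd, $\alpha$ reverses the symplectic orientation of $T^*M$, and so
it reverses the orientation of $S$. If $P$ and $a$ are even, the class in
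(\ref{as}) is invariant under $\alpha\times\mathrm{id}$. Consequently,
\begin{equation}\label{zero}
\ind(a;P,P)=0\qquad\text{for even $P$ and $a$.}
\end{equation}

\begin{definition}
{\em A} dimension {\em is a real-valued function $d$ on even projections that is
additive under direct sums, is constant along homotopies of even projections
(continuous in the $L^2$ operator norm), and equals the rank on projections of
finite rank. Its} normalization {\em is the homomorphism
$\chi:K(M)\to\mathbb R$, $\chi[E]=d(1_E)$, where $1_E$ is the identity of
$C^\infty(M,E)$.}
\end{definition}

This is Definition~3 of \cite{Even}, written without the Grothendieck group.

For even projections we write $P\cong Q$ if there is a bijective elliptic
operator $\im P\to\im Q$ of order zero with even symbol. The next lemma is
standard in operator $K$-theory (cf.\ \cite{Bl}).

\begin{lemma}\label{l1}
{\em (a)} If $P$ and $Q$ are homotopic through even projections, then
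$P\cong Q$.

{\em (b)} If $P\cong Q$, then $d(P)=d(Q)$ for every dimension $d$.
\end{lemma}

\proof (a) After subdividing the homotopy, we may assume that the operator
\[
U=QP+(1-Q)(1-P)=1+(Q-P)(2P-1)
\]
satisfies $\|U-1\|<1$. Then $U$ is elliptic and invertible, its symbol is even,
and $UP=QU$.

(b) Let $W=QWP$ be the given operator and $W'=PW'Q$ its inverse, so that
$W'W=P$ and $WW'=Q$. The even projections
\[
\begin{pmatrix}
P\cos^2\theta& W'\cos\theta\sin\theta\\
W\cos\theta\sin\theta& Q\sin^2\theta
\end{pmatrix},\qquad 0\le\theta\le\pi/2,
\]
join $P\oplus0$ to $0\oplus Q$.\qed

\begin{lemma}\label{l2}
Let $d$ be a dimension, and let $P_1,P_2$ be even projections. If an isomorphism
$s:L_1\to L_2$ is even, then $\ind(s;P_1,P_2)=d(P_1)-d(P_2)$.
\end{lemma}

\proof Let $D:\im P_1\to\im P_2$ have order zero and symbol $s$. Let $F_1$ be the
orthogonal projection onto a complement of the range of $D$ in $\im P_2$, and
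let $F_2$ be the orthogonal projection onto $\ker D\subset\im P_1$. Both are
smoothing and of finite rank. The bijection $(u,w)\mapsto(Du+w,F_2u)$ shows that
$P_1\oplus F_1\cong P_2\oplus F_2$. By Lemma~\ref{l1}(b),
$d(P_1)-d(P_2)=\rank F_2-\rank F_1=\ind D$.\qed

\begin{theorem}\label{t1}
Every homomorphism $\chi:K(M)\to\mathbb R$ is the normalization of a dimension.
\end{theorem}

\proof Let $G$ be the Grothendieck group of $\cong$-classes of even projections.
A projection of finite rank $k$ has class $ke$, where $e$ is the class of any
projection of rank one. We claim that the homomorphism
\[
\mathbb Z\oplus K(M)\longrightarrow G,\qquad (k,[E])\longmapsto ke+[1_E],
\]
is injective. Since $n$ is odd, $S$ has a section $v$. The homomorphism
$G\to K(M)$, $[P]\mapsto[v^*L]$, sends $e$ to $0$ and $[1_E]$ to $[E]$. So it
suffices to exclude a relation $ke=0$ with $k>0$. Such a relation means that
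$P\oplus F\cong P$ for some even $P$ and some $F$ of rank $k$. Restricting the
bijection to $\im P\oplus0$ gives an elliptic operator in $\im P$ with even
symbol and index $-k$. This contradicts (\ref{zero}).

As $\mathbb R$ is a divisible group, the homomorphism $(k,x)\mapsto k+\chi(x)$
extends to $G$. By Lemma~\ref{l1}(a), the extension is a dimension.\qed

\section{The index formula}\label{s2}

Let $D:\im P_1\to\im P_2$ be elliptic, with $P_1,P_2$ even and with symbol
$s:L_1\to L_2$. We recall the topological term defined in \cite{Even}. The closed
manifold $\widetilde PM$ is obtained from $S\times[0,1]$ by identifying $(\xi,t)$
with $(-\xi,t)$ for $t=0$ and for $t=1$. It is oriented by the cylinder
$S\times(0,1)\subset Z$. The bundle $L_1$ descends to the part $t\le1/2$, and
$L_2$ descends to the part $t\ge1/2$. Gluing them by $s$ at $t=1/2$ gives a bundle
$V$ over $\widetilde PM$, and
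\[
\ind_t(D,P_1,P_2)=\bigl\langle\ch V\,\Td,[\widetilde PM]\bigr\rangle .
\]

\begin{theorem}[Savin--Sternin]\label{t2}
Let $M$ be a closed manifold of odd dimension, and let $D:\im P_1\to\im P_2$ be an
elliptic operator of any order between the ranges of even projections. Then, for
every dimension $d$,
\[
\ind D=\ind_t(D,P_1,P_2)+d(P_1)-d(P_2).
\]
\end{theorem}

\proof For any isomorphism $s$ between the bundles of two even projections, set
\[
\delta(s)=\ind(s;P_1,P_2)-d(P_1)+d(P_2).
\]
This quantity is additive under compositions and direct sums. By Lemma~\ref{l2},
it vanishes when $s$ is even. For the symbol $s$ of $D$ we prove that
\begin{align}
\delta(s)+\delta(\alpha^*s)&=0,\label{sum}\\
\delta(s)-\delta(\alpha^*s)&=2\ind_t(D,P_1,P_2).\label{diff}
\end{align}
Adding these equalities gives the theorem.

\medskip\noindent{\bf Step 1. The sum.}
Embed $T^*M$ isometrically in a trivial bundle $M\times\mathbb R^k$. Let
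$c(\xi)=\xi\wedge{}+\iota_\xi$ be Clifford multiplication on
$\Lambda^*\mathbb C^k=\mathbb C^N$, $N=2^k$. On $S$ we have $c^2=1$ and
$\alpha^*c=-c$. Consider the matrix functions
\[
T=\begin{pmatrix}1&c\\1&-c\end{pmatrix},\qquad
T^{-1}=\frac12\begin{pmatrix}1&1\\c&-c\end{pmatrix}.
\]
Let $T_i=1_{L_i}\otimes T$. This is an automorphism of
$L_i\otimes\mathbb C^{2N}$, the bundle of the direct sum of $2N$ copies of $P_i$.
Since $(s\otimes1_{2N})\,T_1=T_2\,(s\otimes1_{2N})$, we have
$\delta(T_1)=\delta(T_2)$. Now put
\begin{equation}\label{tau}
\tau=T_2^{-1}
\begin{pmatrix}s\otimes1_N&0\\0&\alpha^*s\otimes1_N\end{pmatrix}T_1
=\frac12\begin{pmatrix}
(s+\alpha^*s)\otimes1_N&(s-\alpha^*s)\otimes c\\
(s-\alpha^*s)\otimes c&(s+\alpha^*s)\otimes1_N
\end{pmatrix}.
\end{equation}
The first expression shows that $\tau$ is an isomorphism. The second shows that
it is even, because $\alpha$ changes the signs of both $s-\alpha^*s$ and $c$.
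Therefore
\[
0=\delta(\tau)=-\delta(T_2)+N\delta(s)+N\delta(\alpha^*s)+\delta(T_1)
=N\bigl(\delta(s)+\delta(\alpha^*s)\bigr),
\]
which is (\ref{sum}).

\medskip\noindent{\bf Step 2. The difference.}
Let $g=(\alpha^*s)^{-1}s$, an automorphism of $L_1$. By additivity and (\ref{as}),
\[
\delta(s)-\delta(\alpha^*s)=\ind(g;P_1,P_1)
=\bigl\langle\ch (L_1)_g\,\Td,[Z]\bigr\rangle .
\]
The involution $(\xi,t)\mapsto(-\xi,-t)$ of $Z$ is free. It preserves the
orientation, since it reverses that of each factor. It has $S\times[0,1]$ as a
fundamental domain, and its quotient is $\widetilde PM$. So we have a double
covering $q:Z\to\widetilde PM$ with $q_*[Z]=2[\widetilde PM]$.

As $t$ runs from $0$ to $2$ with $\xi$ fixed, the bundle $q^*V$ passes from $L_1$
to $L_2$ at $t=1/2$ by means of $s(\xi)$. It returns to $L_1$ at $t=3/2$ by means
of $s(-\xi)^{-1}$. Hence $q^*V\simeq(L_1)_g$, and the last integral equals
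$2\langle\ch V\,\Td,[\widetilde PM]\rangle$. This proves (\ref{diff}) and the
theorem.\qed

\begin{remark}\label{r1}
{\em The two steps identify the two terms of the formula separately:
\begin{align*}
d(P_1)-d(P_2)&=\tfrac12\bigl(\ind(s;P_1,P_2)+\ind(\alpha^*s;P_1,P_2)\bigr),\\
\ind_t(D,P_1,P_2)&=\tfrac12\ind\widetilde D,
\end{align*}
where $\widetilde D$ is an operator in $C^\infty(M,E_1)$ with symbol
$(\alpha^*s)^{-1}s\oplus1$. The first equality shows that $d(P_1)-d(P_2)$ lies in
$\frac12\mathbb Z$ and is the same for all dimensions $d$, whatever their
normalization. The second is \cite[Remark~3]{Even}; it gives the form of the
theorem quoted in \cite{SSS}.}
\end{remark}

\begin{remark}
{\em Theorem~1 of \cite{Even} also asserts that a dimension is determined by its
normalization, and is dyadic when the normalization is integral. Neither fact was
needed above, since Theorem~\ref{t2} holds for every dimension. Both follow from
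Lemma~\ref{l2} if one invokes Gilkey's theorem \cite{Gil} that $K(P^*M)/K(M)$ is a
$2$-primary torsion group. That theorem provides an even isomorphism
$2^rL\oplus\pi^*E'\to\pi^*E''$, whose index is then $2^rd(P)+\chi[E']-\chi[E'']$.}
\end{remark}

\section{An example}\label{s3}

Let $M$ be connected and Riemannian, and let $P$ be the orthogonal projection of
complex vector fields onto gradients. Its symbol is the projection onto the line
spanned by $\xi$, so $P$ is even. The operator
$\operatorname{div}:\im P\to C^\infty(M)$ is elliptic and injective, and its range
consists of the functions with mean zero. Its index is therefore $-1$. Its symbol
satisfies $\alpha^*s=-s$, so the diagonal blocks in (\ref{tau}) vanish and $g=-1$.
Thus $\ind_t=0$, and Theorem~\ref{t2} gives $d(P)=-1$ for the zero normalization.
Adding the harmonic fields to $\im P$ raises the dimension to $\dim H^1(M)-1$.
This agrees with the value of the $\eta$-invariant in the first example of
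\cite[Sec.~7]{Even}.

\end{document}
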